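# A midpoint proof that the MIMO multiple-access power game has a unique equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belmega, Lasaulce and Debbah proved that the temporal power allocation game on a fading MIMO multiple-access channel with successive decoding has exactly one Nash equilibrium. Their proof and its later simplifications use Rosen's theorems and a matrix trace inequality. We give a short, self-contained proof that uses neither and takes no derivatives. If there were two equilibria, some user would gain by moving halfway from one to the other. The same argument covers any number of users and general space-time power constraints, and the trace inequality follows from it.

## 1. The theorem and previous proofs

### The game

For a positive semidefinite signal covariance $C$ and a positive definite noise covariance $X$, write
$$
r(C,X)=\log\det(X+C)-\log\det X .
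$$

Users $k=1,2$ have random channel matrices $H_k$, each with $n$ rows, and power budgets $P_k>0$. The inverse noise power is $\eta>0$. Put $G_k=\eta P_kH_kH_k^*$. We assume only that
$$
\mathbb E\log(1+\|H_k\|)<\infty,\qquad \Pr[H_k\ne0]>0 .
$$
Both conditions hold in the Gaussian Kronecker model of [1], for any nonzero correlation matrices.

In state 1, which has probability $p\in(0,1)$, user 1 is decoded last and sees no interference. In state 2, which has probability $q=1-p$, the roles are reversed. The users choose $x_1\in[0,1/p]$ and $x_2\in[0,1/q]$. The received covariance $C_k^s$ of user $k$ in state $s$ is
$$
C_1^1=x_1G_1,\qquad C_1^2=\frac{1-px_1}{q}\,G_1,\qquad
C_2^1=\frac{1-qx_2}{p}\,G_2,\qquad C_2^2=x_2G_2 .
$$
The payoffs are the average rates
$$
\begin{aligned}
u_1(x)&=\mathbb E\big[\,p\,r(C_1^1,I)+q\,r(C_1^2,I+C_2^2)\,\big],\\
u_2(x)&=\mathbb E\big[\,p\,r(C_2^1,I+C_1^1)+q\,r(C_2^2,I)\,\big].
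\end{aligned}
$$
Each rate lies between $0$ and the integrable function $n\log(1+c\sum_k\|H_k\|^2)$, for a constant $c$ independent of $x$. The payoffs are therefore finite and, by dominated convergence, continuous.

A profile $x$ is a *Nash equilibrium* if each $x_k$ maximizes $u_k(\cdot,x_{-k})$, where $x_{-k}$ denotes the strategies of the users other than $k$.

**Theorem 1** ([1, Theorem 3]). *This game has exactly one Nash equilibrium.*

For $p\in\{0,1\}$ the parametrization is undefined. As noted in [1], only one state then occurs, and each user spends all its power in that state.

### Previous proofs

The proof in [1] obtains existence from Rosen's existence theorem [6], which rests on Kakutani's fixed-point theorem. For uniqueness it differentiates the payoffs and checks Rosen's diagonal strict concavity condition. This reduces to a strict form of the case $K=2$ of
$$
\sum_{k=1}^K\operatorname{Tr}\Big\{(A_k-B_k)\big[(B_1+\dots+B_k)^{-1}-(A_1+\dots+A_k)^{-1}\big]\Big\}\ge0, \tag{T}
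$$
where $A_1,B_1\succ0$ and the other matrices are positive semidefinite. In [1] this is proved for comparable pairs of matrices, using four cases, the Woodbury formula and an eigenvalue inequality of Lasserre.

Later work simplified and extended the proof of (T):

- The same authors removed the comparability assumption [2].
- Furuichi and Lin [3] gave a shorter proof for $K=2$, with refinements.
- Belmega, Jungers and Lasaulce [4] proved (T) for all $K$. This was used in [5] to treat $K$ users with space-time power allocation.

The simplest previous proof of Theorem 1 that I know is that of [1], with (T) proved as in [3]. Besides the concavity of $\log\det$, it needs:

1. Rosen's existence and uniqueness theorems;
2. differentiation of the expected rates and the reduction to (T);
3. the inequality $\operatorname{Tr}[ZA^{-1}ZB^{-1}]\ge\operatorname{Tr}[Z(A+C)^{-1}Z(B+D)^{-1}]$, for $Z$ Hermitian, $A,B\succ0$ and $C,D\succeq0$;
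4. a resolvent expansion of (T) and a trace Cauchy–Schwarz bound on its cross term;
5. the equality case of (T).

### What is new

The contribution is a proof that avoids all five steps. It rests on the observation that, under successive decoding, **each rate is convex in the other users' strategies, while the sum of the rates is concave**. Besides the concavity of $\log\det$, the proof needs one rank-one determinant identity, one midpoint comparison and the intermediate value theorem. Section 2 contains all of it.

The ingredients are individually known. Convexity of the rate in the noise covariance appears in Diggavi and Cover [10]. Properties (a)–(c) below form Goodman's sufficient condition for Rosen's criterion [7]. Games with these properties are now called strictly socially concave; see [8, 9]. To my knowledge, these ideas have not been applied to this game or used to derive (T). We prove directly everything we need from them.

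## 2. Proof of Theorem 1

**Lemma.** *On the positive definite matrices:*

1. *$X\mapsto\log\det X$ is strictly concave;*
2. *for each fixed $C\succeq0$, the map $X\mapsto r(C,X)$ is convex.*

*Proof.* (1) Let $D\ne0$ be Hermitian. The eigenvalues $\lambda_i$ of $X^{-1/2}DX^{-1/2}$ are real and not all zero. Hence
$$
\log\det(X+tD)=\log\det X+\sum_i\log(1+t\lambda_i) \tag{1}
$$
is strictly concave in $t$.

(2) First let $C=vv^*$, and put $Y=X+vv^*$. Then
$$
\frac{\det X}{\det Y}=\det(I-Y^{-1}vv^*)=1-v^*Y^{-1}v
=\min_{w\in\mathbb C^n}\big\{w^*Xw+|1-v^*w|^2\big\}.
$$
The last step is the usual least-squares formula: the expression in braces equals
$$
1-v^*Y^{-1}v+(w-Y^{-1}v)^*Y(w-Y^{-1}v).
$$
A minimum of affine functions of $X$ is concave, and the negative logarithm of a positive concave function is convex. So $r(vv^*,X)$ is convex in $X$.

In general write $C=\sum_jv_jv_j^*$. Then $r(C,X)=\sum_j r\big(v_jv_j^*,\,X+\sum_{i<j}v_iv_i^*\big)$ is a sum of convex functions. ∎

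Each $C_k^s$ is affine in $x_k$, so the Lemma gives three properties.

**(a) $u_k$ is strictly concave in $x_k$.** By part 1, both of its terms are concave in $x_k$. The term $\log\det(I+x_kG_k)$ is strictly concave on the event $G_k\neq0$, which has positive probability.

**(b) $u_k$ is convex in $x_{-k}$.** The other user affects only the second argument of $r$, so part 2 applies.

**(c) $U=\sum_ku_k$ is concave in $x$.** The rates in each state telescope, giving
$$
U=\mathbb E\big[\,p\log\det(I+C_1^1+C_2^1)+q\log\det(I+C_1^2+C_2^2)\,\big],
$$
and part 1 applies.

**Uniqueness.** For any two profiles $x,y$ with midpoint $m=(x+y)/2$, properties (b) and (c) give, in turn,
$$
\sum_k\big[u_k(m_k,x_{-k})+u_k(m_k,y_{-k})\big]\ \ge\ 2U(m)\ \ge\ U(x)+U(y). \tag{2}
$$
Suppose that $x\ne y$ are both equilibria. Then
$$
u_k(m_k,x_{-k})\le u_k(x),\qquad u_k(m_k,y_{-k})\le u_k(y).
$$
Maximizers are unique by (a), so both inequalities are strict for any $k$ with $x_k\ne y_k$. Summing over $k$ contradicts (2).

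**Existence.** By (a) and compactness, user $k$ has a unique best response $b_k(t)$ to each strategy $t$ of the other user. The map $b_k$ is continuous: if $t_j\to t$, every limit point of $b_k(t_j)$ is a best response to $t$, and so equals $b_k(t)$.

The continuous function $b_1(b_2(t))-t$ is nonnegative at $t=0$ and nonpositive at $t=1/p$. It therefore vanishes at some $t$, and $(t,b_2(t))$ is an equilibrium. ∎

## 3. Further consequences

This section is not needed for Theorem 1. It shows that the same argument recovers the other equilibrium theorem of [1] and the generalizations in [4, 5].

### Any number of users, and space-time allocation

Take $K$ users and finitely many states $s$, each with a probability $p_s>0$ and a decoding order. User $k$ chooses a tuple $x_k=(Q_k^s)_s$ of positive semidefinite matrices from a nonempty compact convex set $\mathcal A_k$. Put $C_k^s=\eta H_kQ_k^sH_k^*$ and
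$$
u_k(x)=\sum_sp_s\,\mathbb E\;r\Big(C_k^s,\ I+\sum_{\ell\text{ decoded after }k\text{ in state }s}C_\ell^s\Big).
$$
Assume that $\mathbb E\log(1+\|H_k\|)<\infty$, so that the payoffs are continuous as before. Assume also:

**(N)** For each $k$, any two distinct strategies in $\mathcal A_k$ give different tuples $(C_k^s)_s$ with positive probability.

**Theorem 2.** *This game has exactly one Nash equilibrium.*

*Proof.* Property (a) follows from part 1 of the Lemma and (N). Property (b) follows from part 2. Property (c) holds because the rates telescope to
$$
U=\sum_sp_s\,\mathbb E\log\det\Big(I+\sum_kC_k^s\Big).
$$
The uniqueness proof of Section 2 now applies word for word.

Existence still needs no fixed-point theorem. We use the Nikaidô–Isoda function [11], whose convex-concave case is studied in [12], and a perturbation step familiar from elementary proofs of the minimax theorem (see [13]). Define
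$$
\Phi(x,z)=\sum_ku_k(z_k,x_{-k})-U(x).
$$
By (b) and (c), $\Phi$ is convex in $x$. Also $\Phi(z,z)=0$.

The unique maximizer of $\Phi(x,\cdot)$ is the profile $b(x)$ of best responses, which is continuous in $x$ as in Section 2. Hence $V(x)=\Phi(x,b(x))$ is continuous and nonnegative, and it vanishes exactly at equilibria.

Let $x$ minimize $V$. Put $z=b(x)$ and $x^t=(1-t)x+tz$ for $0<t<1$. By convexity, and since $\Phi(x,\cdot)\le V(x)$,
$$
V(x)\le\Phi(x^t,b(x^t))\le(1-t)V(x)+t\,\Phi(z,b(x^t)).
$$
Thus $V(x)\le\Phi(z,b(x^t))$. As $t\to0$, the right side tends to $\Phi(z,z)=0$. So $x$ is an equilibrium. ∎

The spatial game of [1, Theorem 4] has the constraints $\operatorname{Tr}Q_k^s\le n_tP_k$, where $n_t$ is the number of transmit antennas. The space-time game of [5] has the constraints $\sum_sp_s\operatorname{Tr}Q_k^s\le n_tP_k$. Both define compact convex sets, so only (N) needs attention.

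If $H_k$ has an everywhere positive density, as in the uniqueness proof of [5], then (N) holds. Indeed, $\{H:HDH^*\ne0\}$ is open and nonempty for every Hermitian $D\ne0$.

In the Kronecker model of [1], $H_k=R^{1/2}\Theta_kT_k^{1/2}$, where $R,T_k\succeq0$ are nonzero and $\Theta_k$ has i.i.d. complex Gaussian entries. Choose a vector $a$ with $R^{1/2}a\ne0$. The Gaussian vector $g=\Theta_k^*R^{1/2}a$ has full support, and
$$
a^*H_kDH_k^*a=g^*T_k^{1/2}DT_k^{1/2}g .
$$
So (N) holds once the strategies are restricted to matrices with $Q=\Pi Q\Pi$, where $\Pi$ is the orthogonal projection onto the range of $T_k$.

This restriction is vacuous when $T_k$ is invertible, and it never changes the set of equilibria:

- Replacing $Q$ by $\Pi Q\Pi$ preserves feasibility and all payoffs. So an equilibrium of the restricted game is an equilibrium of the full game.
- If $Q\succeq0$ and $Q\ne\Pi Q\Pi$, then $\operatorname{Tr}\Pi Q\Pi<\operatorname{Tr}Q$. For small $\varepsilon>0$, the matrix $\Pi Q\Pi+\varepsilon\Pi$ is then feasible and strictly better. So every equilibrium of the full game obeys the restriction.

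Both games therefore have a unique equilibrium, even with singular correlation matrices.

### The trace inequality

**Corollary.** *Inequality (T) holds, with equality only if $A_k=B_k$ for all $k$.*

*Proof.* On tuples of positive semidefinite matrices with $x_1\succ0$, define
$$
u_1=\log\det x_1,\qquad u_k=r(x_k,\,x_1+\dots+x_{k-1})\quad(k\ge2).
$$
Their sum is $\log\det\sum_kx_k$. By the Lemma, (b) and (c) hold, and hence so does (2).

Apply (2) with $x=(A_k)$ and $y=(B_k)$. Write $X_k=A_1+\dots+A_k$, $Y_k=B_1+\dots+B_k$ and $D_k=(B_k-A_k)/2$. Then
$$
0\le\sum_k\Big[\log\frac{\det(X_k+D_k)}{\det X_k}+\log\frac{\det(Y_k-D_k)}{\det Y_k}\Big]
\le\sum_k\operatorname{Tr}\big[D_k(X_k^{-1}-Y_k^{-1})\big].
$$
The second inequality follows from (1) and $\log(1+\lambda)\le\lambda$, and it is strict unless every $D_k=0$. The last sum is half the left side of (T). ∎
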